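\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\Ds{(-\Delta)^s}
\def\DsO{(-\Delta)^s_\Omega}
\def\Cc{{\cal C}^\infty_0}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\def\proof{\noindent\textbf{Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{$L^p$ maximum principles for fractional Laplacians\\ of order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $s>1$, the heat semigroup of the Dirichlet Laplacian $\Ds$ in an arbitrary open set is contractive in $L^p$ if and only if $p=2$ or $2s-1\le p\le\frac{2s-1}{2s-2}$. The proof rests on an extension of the Stroock--Varopoulos inequality to $s>1$, with the best constant.

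\medskip
\noindent\textbf{Mathematics Subject Classification:} 35R11; 35B50; 47D06; 35A23.
\end{abstract}

\section{Introduction}

This paper deals with the maximum principles that remain true for the \emph{Dirichlet Laplacian} $\DsO$ when its order $s$ exceeds one. Here $\Omega\subseteq\R^n$, $n\ge1$, is any nonempty open set, and $\DsO$ is the self-adjoint operator in $L^2(\Omega)$ associated with the form
$$
\E_s(u)=\int_{\R^n}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi
$$
on the closure $\widetilde H^s(\Omega)$ of $\Cc(\Omega)$ in $H^s(\R^n)$. We say that the \emph{$L^p$ maximum principle} holds in $\Omega$ if
\begin{equation}\label{eq:MP}
\big\|e^{-t\DsO}f\big\|_p\le\|f\|_p\qquad\text{for all $t>0$ and $f\in L^2(\Omega)\cap L^p(\Omega)$.}
\end{equation}
The case $p=\infty$ is the usual parabolic maximum principle.

For $s\in(0,1)$, Musina and Nazarov \cite{MN} proved strong maximum principles with no assumptions on the domain. A basic ingredient there is that truncations lower the energy. The same fact yields (\ref{eq:MP}) for every $p$, see \cite{CC} for applications, as well as the Stroock--Varopoulos inequality \cite{St,Va}
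\begin{equation}\label{eq:SV}
\int_{\R^n}|u|^{p-2}u\,\Ds u\,dx\ \ge\ \frac{4(p-1)}{p^2}\,\E_s\big(|u|^{\frac p2-1}u\big),\qquad 0<s\le1 .
\end{equation}

For $s>1$ this mechanism breaks down. The heat kernel changes sign, and the pointwise maximum principle fails in general \cite{AJS}. If $s<\frac32$ and $u$ changes sign, passing from $u$ to $|u|$ increases the energy, see \cite{MN2} and the recent paper \cite{INNT}. Langer and Maz'ya \cite{LM} showed that no differential operator of order greater than two generates a contraction semigroup in $L^p$, $p\ne2$; see also the monograph \cite{CM}. For real $s>1$, Li and Sire \cite{LS} studied the left-hand side of (\ref{eq:SV}) on frequency localized functions, and gave counterexamples together with some positive results. In arbitrary domains, pointwise estimates are available under restrictions on the dimension \cite{Ei}. The general $L^p$ theory of elliptic operators of order $2m<n$ gives bounded semigroups for $\frac{2n}{n+2m}\le p\le\frac{2n}{n-2m}$, a range that shrinks to $\{2\}$ as $n\to\infty$, see \cite{D1,D2}.

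\medskip
Our main result, Theorem \ref{T:mp}, gives a complete answer, which is the same for all $n$ and all $\Omega$. If $s>1$, then (\ref{eq:MP}) holds if and only if
$$
p=2\qquad\text{or}\qquad 2s-1\le p\le\frac{2s-1}{2s-2}.
$$
Thus the maximum principle is lost gradually. As $s$ grows from $1$ to $\frac32$, the interval of admissible exponents shrinks from $[1,\infty]$ to $\{2\}$. In particular, the theorem of Langer and Maz'ya does not extend to pseudodifferential operators of order between two and three.

The positive part follows from Theorem \ref{T:ineq}. It shows that (\ref{eq:SV}) holds inside this interval with a smaller constant, and it gives the best constant. It also gives a sharp lower bound in terms of $\int|u|^{p-2s}|\nabla u|^{2s}$. For nonnegative functions both inequalities hold for all $s\in(1,2)$, in a larger range of exponents, which is again optimal. As $s\to2$ this range becomes the interval $[\frac32,3]$ known from \cite{LM} and from the entropy estimates for the thin film equation \cite{BBD}.

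To prove these inequalities we restrict $u$ to lines and write the nonlocal part of the form as a sum of interactions between sublevel and superlevel sets. Each interaction is estimated by means of the intervals on which $u$ passes from one level to the other. The estimate is exact for a suitable power function, and this is why the constants are sharp. Interactions between level sets were used, for a different purpose, by Nguyen \cite{Ng} and in \cite{AGMP}. Our counterexamples are perturbations of a linear function, in the spirit of \cite{LM}.

\medskip
Section 2 contains some computations with power functions and the reduction to $n=1$. The estimates on the line are proved in Section 3. The main theorems and an application to the Dirichlet problem are in Section 4. In the Appendix we show that the Spectral Dirichlet Laplacian behaves differently.

\bigskip
{\small
\noindent\textbf{Notation.} Functions are real valued unless otherwise stated. This is no restriction in (\ref{eq:MP}), since a real operator has the same norm in real and complex $L^p$. The Fourier transform is unitary, $\Ds$ is the multiplier $|\xi|^{2s}$ on $\R^n$, and $B$ is Euler's Beta function. We write $x_\pm=\max\{\pm x,0\}$, $u\sg\beta=|u|^\beta\,{\rm sgn}\,u$ and $p'=\frac p{p-1}$. For $u\in\Cc(\R^n)$ and $1<p<\infty$ we put
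$$
Q_{s,p}(u)=\int_{\R^n}u\sg{p-1}\Ds u\,dx,\qquad
G_{s,p}(u)=\int_{\{u\neq0\}}|u|^{p-2s}|\nabla u|^{2s}\,dx .
$$
We let $\E_s(z)=+\infty$ for $z\in L^2\setminus H^s$. The exponents
$$
\lambda=\frac{2s-1}{p},\qquad \mu=\frac{2s-1}{p'}
$$
are used throughout; notice that $\lambda+\mu=2s-1$. Inessential positive constants are denoted by $c$.}

\section{Preliminaries}

Let $1<s<2$ and $c_s=-\frac1\pi\Gamma(1+2s)\sin\pi s>0$. It is well known that
$$
|\xi|^{2s}=c_s\int_0^\infty\big(h^2\xi^2-2+2\cos h\xi\big)\,\frac{dh}{h^{1+2s}},\qquad\xi\in\R .
$$
For $\eps\ge0$ put $J_\eps(h)=h^{-1-2s}\chi_{\{h>\eps\}}$ and
$$
L_\eps u(x)=c_s\int_0^\infty\big(u(x+h)+u(x-h)-2u(x)-h^2u''(x)\big)J_\eps(h)\,dh .
$$
If $u\in\Cc(\R)$, then $L_\eps u\to L_0u=\Ds u$ uniformly as $\eps\to0$. For $\eps>0$ the moment $A_\eps=\int_0^\infty h^2J_\eps\,dh$ is finite. By Plancherel's theorem and monotone convergence, for any $z\in H^1(\R)$
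\begin{equation}\label{eq:Eeps}
\E^\eps(z):=c_s\Big(A_\eps\int_\R|z'|^2dx-\iint_{x<y}(z(y)-z(x))^2J_\eps(y-x)\,dxdy\Big)\nearrow\E_s(z)\quad\text{as }\eps\searrow0 .
\end{equation}

We treat sign-changing and nonnegative functions at the same time, using a parameter $\nu$. It equals $1$ in the first case and $0$ in the second. For complex $\zeta$ with $0<{\rm Re}\,\zeta<2s$ we put
\begin{equation}\label{eq:Lambda}
P_\zeta(x)=x_+^\zeta-\nu\,x_-^\zeta,\qquad
\Lambda_\nu(\zeta)=\frac{\Gamma(1+\zeta)\Gamma(2s-\zeta)}{\pi}\,\big(\sin\pi(s-\zeta)+\nu\sin\pi s\big).
\end{equation}
Then
\begin{equation}\label{eq:power}
L_0P_\zeta(x)=\Lambda_\nu(\zeta)\,x^{\zeta-2s}\qquad\text{for }x>0 .
\end{equation}
Indeed, $L_0P_\zeta(1)/c_s$ is the finite part of $\int_\R P_\zeta(y)|1-y|^{-1-2s}dy$, that is,
$$
B(1+\zeta,-2s)+B(2s-\zeta,-2s)-\nu B(1+\zeta,2s-\zeta).
$$
The reflection formula for $\Gamma$ gives (\ref{eq:power}) for $s\ne\frac32$, and the case $s=\frac32$ follows by continuity.

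\begin{Lemma}\label{L:sign}
Let $1<p<\infty$. Put
$$
\mathcal I_1=\Big(2s-1,\frac{2s-1}{2s-2}\Big)\ \text{ if }1<s<\frac32,\qquad
\mathcal I_0=\Big(\frac{2s-1}{s},\frac{2s-1}{s-1}\Big)\ \text{ if }1<s<2 .
$$
Then $\Lambda_\nu(\lambda)>0$ for $p\in\mathcal I_\nu$, and $\Lambda_\nu(\lambda)<0$ for $p\notin\overline{\mathcal I_\nu}$. In particular $\Lambda_\nu(s-\frac12)>0$.
\end{Lemma}

\proof
Put $d=|\lambda-s+\frac12|$, so that $d<s-\frac12$ and $\sin\pi(s-\lambda)=\cos\pi d$. If $\nu=0$, then $d<\frac32$, and $\Lambda_0(\lambda)$ has the sign of $\frac12-d$. If $\nu=1$, then $d<1$ and $\sin\pi s=-\cos\pi(\frac32-s)$, so $\Lambda_1(\lambda)$ has the sign of $\frac32-s-d$. The last claim is the case $p=2$.
\QED

Next, we introduce the nonnegative symmetric kernel
$$
m_\lambda(a,b)=P'_\lambda(a)P'_\mu(b)+P'_\lambda(b)P'_\mu(a).
$$
The kernel $m_{s-1/2}$ corresponds to $p=2$. For $\alpha<\beta$ we have
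\begin{equation}\label{eq:layer}
\big(P_\lambda(\beta)-P_\lambda(\alpha)\big)\big(P_\mu(\beta)-P_\mu(\alpha)\big)=\iint_{\alpha<a<b<\beta}m_\lambda(a,b)\,dadb .
\end{equation}
Since $4\lambda\mu/(2s-1)^2=4/(pp')$, the inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
m_\lambda(a,b)\ge\frac4{pp'}\,m_{s-1/2}(a,b),\qquad\text{with equality if }a=b .
\end{equation}
For any kernel $m$ we denote by
$$
M[m](w,t)=\frac1t\int_{w-t}^{w}m(a,a+t)\,da
$$
its mean over the intervals of length $t$ that contain $w$.

\begin{Lemma}\label{L:integral}
Let $1<s<2$ and $1<p<\infty$. Assume that $w>0$, or that $\nu=1$ and $w\neq0$. Then
\begin{gather}
\label{eq:abs}
\int_0^\infty\big|m_\lambda(w,w)-M[m_\lambda](w,t)\big|\,t^{1-2s}dt\le\frac{c}{|w|},\\
\label{eq:Theta}
\frac{c_s}{2s(2s-1)}\int_0^\infty\big(m_\lambda(w,w)-M[m_\lambda](w,t)\big)\,t^{1-2s}dt=\frac{\Lambda_\nu(\lambda)}{|w|}.
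\end{gather}
Moreover $\Lambda_\nu(\lambda)\le\frac4{pp'}\Lambda_\nu(s-\frac12)$.
\end{Lemma}

\proof
The kernel $m_\lambda$ is homogeneous of degree $2s-3$, and it is even if $\nu=1$. So we can take $w=1$. Write $M(t)=M[m_\lambda](1,t)$ and $m_0=m_\lambda(1,1)$. We keep $p$ fixed and let $s$ vary in the strip $\frac12<{\rm Re}\,s<2$.

Near $(1,1)$ the kernel is smooth and symmetric. Hence the linear terms of its Taylor expansion have zero mean, and $M(t)-m_0=O(t^2)$ as $t\to0$. Further, for real $s\in(\frac12,1)$ the substitution $a=\tau b$ gives
\begin{align*}
\int_0^\infty M(t)\,t^{1-2s}dt&=\iint_{a<1<b}\frac{m_\lambda(a,b)}{(b-a)^{2s}}\,dadb\\
&=\lambda\mu\int_0^1\frac{\tau^{\lambda-1}+\tau^{\mu-1}}{(1-\tau)^{2s-1}}\,d\tau
+\nu\lambda\mu\int_0^\infty\frac{\tau^{\lambda-1}+\tau^{\mu-1}}{(1+\tau)^{2s}}\,d\tau .
\end{align*}
The part $\{b-a>\frac12\}$ of the double integral involves only $\tau<\frac23$. Thus it converges absolutely and locally uniformly in the whole strip. This proves (\ref{eq:abs}), and shows that
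$$
H(s)=\int_0^1(M(t)-m_0)\,t^{1-2s}dt+\frac{m_0}{2-2s}+\int_1^\infty M(t)\,t^{1-2s}dt
$$
is meromorphic in the strip.

For $s\in(\frac12,1)$, $H(s)$ is the integral computed above. Since $\lambda+\mu=2s-1$, we have
\begin{gather*}
B(\lambda,2-2s)+B(\mu,2-2s)=\frac{\Gamma(2-2s)\Gamma(\lambda)\Gamma(\mu)}{\pi}(\sin\pi\lambda+\sin\pi\mu)
=\frac{\Gamma(\lambda)\Gamma(\mu)}{\Gamma(2s-1)}\,\frac{\sin\pi(s-\lambda)}{\sin\pi s},\\
B(\lambda,\mu+1)+B(\mu,\lambda+1)=\frac{\Gamma(\lambda)\Gamma(\mu)}{\Gamma(2s-1)} .
\end{gather*}
Therefore $\frac1\pi\Gamma(2s-1)\sin(\pi s)H(s)=\Lambda_\nu(\lambda)$, and this identity extends to the strip. For $s\in(1,2)$ the integral in (\ref{eq:Theta}) equals $-H(s)$, and (\ref{eq:Theta}) follows.

Finally, the kernel $m_\lambda-\frac4{pp'}m_{s-1/2}$ is nonnegative and vanishes on the diagonal, by (\ref{eq:amgm}). So the last claim follows from (\ref{eq:Theta}).
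\QED

\begin{Lemma}\label{L:parts}
Let $u\in\Cc(\R)$, $r\ge2$ and $p>r-1$. Then
$$
\int_{\{u\ne0\}}|u|^{p-r}|u'|^r\,dx=-\frac{r-1}{p-r+1}\int_\R u\sg{p-r+1}|u'|^{r-2}u''\,dx<\infty .
$$
In particular, $u\sg{p/2}\in H^1(\R)$ for any $p>1$.
\end{Lemma}

\proof
The function $u\sg{p-r+1}(u')\sg{r-1}$ vanishes at the ends of each component of $\{u\ne0\}$. Integrate its derivative over the components and sum. The last claim follows from the case $r=2$.
\QED

The next lemma shows that the dimension plays no role.

\begin{Lemma}\label{L:dim}
Let $s>1$, $1<p<\infty$ and $k_1,k_2\ge0$. The inequality
\begin{equation}\label{eq:general}
Q_{s,p}(u)\ge k_1\,\E_s(u\sg{p/2})+k_2\,G_{s,p}(u)
\end{equation}
holds for all $u\in\Cc(\R^n)$ if and only if it holds for all $u\in\Cc(\R)$. The same is true in the class of nonnegative functions.
\end{Lemma}

\proof
Put $\omega=\int_{\mathbb S^{n-1}}|\theta_1|^{2s}d\theta$, so that $|\xi|^{2s}=\omega^{-1}\int_{\mathbb S^{n-1}}|\theta\cdot\xi|^{2s}d\theta$ for $\xi\in\R^n$. Let $F(u)$ be any of $Q_{s,p}(u)$, $\E_s(u\sg{p/2})$, $G_{s,p}(u)$. The theorems of Fubini and Plancherel give
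\begin{equation}\label{eq:slice}
F(u)=\frac1\omega\int_{\mathbb S^{n-1}}\int_{\theta^\perp}F(u_{\theta,y})\,dy\,d\theta,\qquad u_{\theta,y}(t)=u(y+t\theta).
\end{equation}
This proves the ``if'' part.

Conversely, take $u\in\Cc(\R)$ and a nonnegative $\eta\in\Cc(\R^{n-1})$ with $\|\eta\|_p=1$. Put $U_\delta(x)=\delta^{(n-1)/p}u(x_1)\eta(\delta x')$. Since $|\xi|\ge|\xi_1|$, we have $\E_s(U_\delta\sg{p/2})\ge\E_s(u\sg{p/2})$. Likewise $G_{s,p}(U_\delta)\ge G_{s,p}(u)$. The change of variable $x'\mapsto x'/\delta$ turns $\Ds$ into the multiplier $(\xi_1^2+\delta^2|\xi'|^2)^s$. By dominated convergence, $Q_{s,p}(U_\delta)\to Q_{s,p}(u)$ as $\delta\to0$, and the lemma follows.
\QED

\section{Estimates on the line}

We start with the estimate for the interaction of level sets. For $\eps\ge0$ and $q\ge0$ put
$$
\Phi_\eps(q)=\int_0^\infty(hq-1)_+J_\eps(h)\,dh .
$$
The function $\Phi_\eps$ is convex and nondecreasing, and $\Phi_\eps(0)=0$. Moreover,
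\begin{equation}\label{eq:Phi}
\Phi_\eps(q)\nearrow\frac{q^{2s}}{2s(2s-1)}\quad\text{as }\eps\searrow0,\qquad\quad
\int_0^\infty t\,\Phi_\eps\Big(\frac qt\Big)dt=\frac12A_\eps q^2\quad\text{for }\eps>0 .
\end{equation}

\begin{Lemma}\label{L:cross}
Let $w\in{\cal C}^1(\R)$, $\eps>0$ and $a<b$. Then
$$
I(a,b):=\int_{\{w<a\}}\int_{\{w>b\}}J_\eps(|x-y|)\,dydx\le\int_{\{a<w<b\}}\Phi_\eps\Big(\frac{|w'(x)|}{b-a}\Big)dx .
$$
\end{Lemma}

\proof
Let $(x_j,y_j)$ be those bounded components of the open set $\{a<w<b\}$ for which $\{w(x_j),w(y_j)\}=\{a,b\}$. Put $\ell_j=y_j-x_j$. If $w(x)<a$ and $w(y)>b$, then at least one of these intervals lies between $x$ and $y$. Each unordered pair of points occurs at most once in $I(a,b)$. Hence
$$
I(a,b)\le\sum_j\int_{-\infty}^{x_j}\int_{y_j}^{\infty}J_\eps(y-x)\,dydx
=\sum_j\int_0^\infty(h-\ell_j)_+J_\eps(h)\,dh=\sum_j\ell_j\,\Phi_\eps\Big(\frac1{\ell_j}\Big).
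$$
The mean value of $|w'|/(b-a)$ over $(x_j,y_j)$ is at least $1/\ell_j$. So Jensen's inequality gives
$$
\ell_j\,\Phi_\eps\Big(\frac1{\ell_j}\Big)\le\int_{x_j}^{y_j}\Phi_\eps\Big(\frac{|w'|}{b-a}\Big)dx .
$$
The intervals are disjoint, and the lemma is proved.
\QED

The next lemma is the crucial step.

\begin{Lemma}\label{L:main}
Let $1<s<2$, $1<p<\infty$, $0\le k\le\frac4{pp'}$ and $\f\in\Cc(\R)$. Assume that either
\begin{itemize}
\item[$(a)$] $\nu=1$, $\delta=0$ and $p>2s-1$, or
\item[$(b)$] $\nu=0$, $\delta>0$ and $\f\ge0$.
\end{itemize}
Put $u=\f+\delta$, $v=u\sg{p-1}-\delta^{p-1}$ and $z=u\sg{p/2}-\delta^{p/2}$. Then
\begin{equation}\label{eq:main}
\int_\R v\,\Ds\f\,dx\ge k\,\E_s(z)+\frac{\Lambda_\nu(\lambda)-k\Lambda_\nu(s-\frac12)}{\lambda^{2s}}\int_{\{u\neq0\}}|u|^{p-2s}|u'|^{2s}dx .
\end{equation}
\end{Lemma}

\proof
Put $w=u\sg{1/\lambda}$. In case $(b)$ the function $w$ is smooth and positive. In case $(a)$ we have $\lambda<1$, so that $w\in{\cal C}^1(\R)$ and $w'=0$ on $\{w=0\}$. In both cases $u=P_\lambda(w)$, while $v$ and $z$ differ by constants from $P_\mu(w)$ and $P_{s-1/2}(w)$, respectively. Moreover,
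\begin{equation}\label{eq:N}
\int_{\{w\ne0\}}\frac{|w'|^{2s}}{|w|}\,dx=\lambda^{-2s}\int_{\{u\neq0\}}|u|^{p-2s}|u'|^{2s}dx<\infty .
\end{equation}
Finiteness is clear in case $(b)$, and follows from Lemma \ref{L:parts} with $r=2s$ in case $(a)$.

The kernel $m=m_\lambda-k\,m_{s-1/2}$ is nonnegative by (\ref{eq:amgm}). Fix $\eps>0$. From the definitions of $L_\eps$ and $\E^\eps$ we get
\begin{equation}\label{eq:split}
\int_\R v\,L_\eps\f\,dx-k\,\E^\eps(z)=c_s(S_1-S_2),
\end{equation}
where
\begin{align*}
S_1&=A_\eps\int_\R\big(-v\f''-k|z'|^2\big)dx,\\
S_2&=\iint_{x<y}\Big((u(y)-u(x))(v(y)-v(x))-k(z(y)-z(x))^2\Big)J_\eps(y-x)\,dxdy .
\end{align*}
We integrate by parts in $S_1$, using Lemma \ref{L:parts} with $r=2$ in case $(a)$. By (\ref{eq:Phi}),
$$
S_1=\frac{A_\eps}2\int_{\{w\ne0\}}m(w,w)|w'|^2dx=\int_{\{w\ne0\}}\int_0^\infty m(w,w)\,t\,\Phi_\eps\Big(\frac{|w'|}t\Big)dt\,dx .
$$
To estimate $S_2$ we use (\ref{eq:layer}), Lemma \ref{L:cross} and Tonelli's theorem. Since $m\ge0$,
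\begin{align*}
S_2=\iint_{a<b}m(a,b)I(a,b)\,dadb
&\le\int_\R\ \iint_{a<w(x)<b}m(a,b)\,\Phi_\eps\Big(\frac{|w'(x)|}{b-a}\Big)dadb\,dx\\
&=\int_{\{w\ne0\}}\int_0^\infty M[m](w,t)\,t\,\Phi_\eps\Big(\frac{|w'|}t\Big)dt\,dx .
\end{align*}
The terms containing $A_\eps$, which diverge as $\eps\to0$, now cancel, and we arrive at
$$
\int_\R v\,L_\eps\f\,dx\ge k\,\E^\eps(z)+c_s\int_{\{w\ne0\}}\int_0^\infty\big(m(w,w)-M[m](w,t)\big)\,t\,\Phi_\eps\Big(\frac{|w'|}t\Big)dt\,dx .
$$
By (\ref{eq:Phi}), the last integrand is bounded in absolute value by
$$
c\,|w'|^{2s}\,\big|m(w,w)-M[m](w,t)\big|\,t^{1-2s},
$$
which is integrable in $(t,x)$ by (\ref{eq:abs}) and (\ref{eq:N}). Hence we can let $\eps\to0$. Taking (\ref{eq:Eeps}), (\ref{eq:Theta}) and (\ref{eq:N}) into account, we obtain (\ref{eq:main}).
\QED

\begin{Remark}\label{R:reverse}
Identity (\ref{eq:split}), with $\delta=0$, holds for any $\f\in\Cc(\R)$ and $p>1$. For $k=\frac4{pp'}$ we have $S_1=0$ by Lemma \ref{L:parts}, and $S_2\ge0$ by (\ref{eq:layer}) and (\ref{eq:amgm}). Thus $Q_{s,p}(\f)\le\frac4{pp'}\E_s(\f\sg{p/2})$, that is, (\ref{eq:SV}) is reversed for $1<s<2$.
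\end{Remark}

The last two lemmata show that nothing was lost in the estimates above.

\begin{Lemma}\label{L:test}
Let $1<s<2$, $1<p<\infty$ and $\nu\in\{0,1\}$. There exist functions $u_\delta\in\Cc(\R)$, nonnegative if $\nu=0$, and a constant $C>0$ such that, as $\delta\to0$,
$$
\delta\,Q_{s,p}(u_\delta)\to C\Lambda_\nu(\lambda),\qquad
\delta\,\E_s(u_\delta\sg{p/2})\to C\Lambda_\nu(s-\tfrac12),\qquad
\delta\,G_{s,p}(u_\delta)\to C\lambda^{2s}.
$$
\end{Lemma}

\proof
Let $\eta(t)=\exp(-\frac1{1-t^2})$ for $|t|<1$ and $\eta(t)=0$ otherwise. All positive powers of $\eta$ are smooth. We put
$$
u_\delta(x)=P_\lambda(x)\,\eta(\delta\log|x|)=\frac1{\sqrt{2\pi}}\int_\R\widehat\eta(\tau)P_{\lambda+i\delta\tau}(x)\,d\tau .
$$
By Stirling's formula, $\Lambda_\nu$ has polynomial growth on vertical lines. Hence (\ref{eq:power}) gives, for $x>0$,
$$
\Ds u_\delta(x)=\frac{x^{\lambda-2s}}{\sqrt{2\pi}}\int_\R\widehat\eta(\tau)\Lambda_\nu(\lambda+i\delta\tau)\,x^{i\delta\tau}d\tau
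=x^{\lambda-2s}\big(\Lambda_\nu(\lambda)\,\eta(\delta\log x)+o(1)\big),
$$
where $o(1)$ is uniform in $x$. We multiply by $u_\delta^{p-1}=x^\mu\eta^{p-1}(\delta\log x)$ and integrate. Since $\lambda+\mu-2s=-1$, we get the first limit, with $C=(1+\nu)\int\eta^p$. The second limit is the same computation with $p$, $\eta$ replaced by $2$, $\eta^{p/2}$. Finally,
$$
\delta\,G_{s,p}(u_\delta)=(1+\nu)\int_{-1}^1\eta^{p}\,\Big|\lambda+\delta\frac{\eta'}{\eta}\Big|^{2s}dt\to C\lambda^{2s}.
$$
The proof is complete.
\QED

\begin{Lemma}\label{L:fail}
Let $s>1$ be arbitrary and $1<p<\min\{2,2s-1\}$. Then $Q_{s,p}(u)<0$ for some $u\in\Cc(\R)$.
\end{Lemma}

\proof
Assume that $Q_{s,p}\ge0$ on $\Cc(\R)$. Using cut-off functions, we see that $Q_{s,p}\ge0$ on the Schwartz class. Let $\mathcal S_0$ be the space of real Schwartz functions whose Fourier transform has compact support in $\R\setminus\{0\}$. Fix $\f\in\mathcal S_0$ and $\chi\in\Cc(\R)$ with $\chi=1$ near the origin, and put $\ell_R(x)=x\chi(x/R)$.

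By scaling, $\|\Ds\ell_R\|_1=cR^{2-2s}$. Also $\|\ell_R+\f\|_\infty\le cR$ for large $R$. Hence
$$
\Big|\int_\R(\ell_R+\f)\sg{p-1}\Ds\ell_R\,dx\Big|\le c\,R^{p+1-2s}\to0\qquad\text{as }R\to\infty .
$$
Since $\Ds\f$ is a Schwartz function, the inequality $Q_{s,p}(\ell_R+\f)\ge0$ gives in the limit
$$
\int_\R(x+\f)\sg{p-1}\Ds\f\,dx\ge0 .
$$
We replace $\f$ by $\pm t\f$, divide by $t$ and let $t\searrow0$, to get $\int x\sg{p-1}\Ds\f\,dx=0$. As $\Ds$ maps $\mathcal S_0$ onto itself, the Fourier transform of $x\sg{p-1}$ is supported at the origin. Thus $x\sg{p-1}$ is a polynomial, which is false for $1<p<2$.
\QED

\section{Main results}

We first state the extension of the Stroock--Varopoulos inequality. Recall that $\lambda=\frac{2s-1}p$, that $\Lambda_\nu$ is defined in (\ref{eq:Lambda}), and that the intervals $\mathcal I_\nu$ are defined in Lemma \ref{L:sign}.

\begin{Theorem}\label{T:ineq}
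Let $n\ge1$ and $1<p<\infty$. Consider one of the following cases:
\begin{itemize}
\item[$(i)$] $1<s<\frac32$, $\nu=1$ and $\mathcal K=\Cc(\R^n)$;
\item[$(ii)$] $1<s<2$, $\nu=0$ and $\mathcal K=\{u\in\Cc(\R^n)\ |\ u\ge0\}$.
\end{itemize}
Then $Q_{s,p}\ge0$ on $\mathcal K$ if and only if $p\in\overline{\mathcal I_\nu}$. If $p\in\mathcal I_\nu$, then for every $u\in\mathcal K$
\begin{gather}
\label{eq:newSV}
\frac{\Lambda_\nu(\lambda)}{\Lambda_\nu(s-\frac12)}\,\E_s(u\sg{p/2})\le\int_{\R^n}u\sg{p-1}\Ds u\,dx\le\frac4{pp'}\,\E_s(u\sg{p/2}),\\
\label{eq:grad}
\int_{\R^n}u\sg{p-1}\Ds u\,dx\ge\frac{\Lambda_\nu(\lambda)}{\lambda^{2s}}\int_{\{u\ne0\}}|u|^{p-2s}|\nabla u|^{2s}dx .
\end{gather}
The constants in both lower bounds are positive and cannot be improved.
\end{Theorem}

\proof
By Lemma \ref{L:dim} and (\ref{eq:slice}) we can assume that $n=1$. Let $p\in\mathcal I_\nu$. By Lemmata \ref{L:sign} and \ref{L:integral}, the number
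$$
\kappa=\frac{\Lambda_\nu(\lambda)}{\Lambda_\nu(s-\frac12)}
$$
belongs to $(0,\frac4{pp'}]$. In case $(i)$, Lemma \ref{L:main} with $k=\kappa$ gives the lower bound in (\ref{eq:newSV}), and with $k=0$ it gives (\ref{eq:grad}). In case $(ii)$ we make the same choices of $k$ and let $\delta\to0$. The functions $v$ and $z$ converge uniformly and have supports in a fixed compact set, so we conclude by the lower semicontinuity of $\E_s$ and Fatou's lemma. The upper bound in (\ref{eq:newSV}) is Remark \ref{R:reverse}.

Since $Q_{s,p}(u)$ is continuous in $p$, it is nonnegative also at the endpoints of $\mathcal I_\nu$. Lemma \ref{L:test} shows that the constants are sharp. Together with Lemma \ref{L:sign}, it also shows that $Q_{s,p}$ takes negative values on $\mathcal K$ if $p\notin\overline{\mathcal I_\nu}$.
\QED

Now we can prove the maximum principle.

\begin{Theorem}\label{T:mp}
Let $\Omega\subseteq\R^n$ be a nonempty open set, $s>1$ and $1\le p\le\infty$. The $L^p$ maximum principle (\ref{eq:MP}) holds in $\Omega$ if and only if
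$$
p=2\qquad\text{or}\qquad 2s-1\le p\le\frac{2s-1}{2s-2}.
$$
\end{Theorem}

\proof
The semigroup is self-adjoint and contractive in $L^2$. By duality and the Riesz--Thorin theorem, the set of exponents for which (\ref{eq:MP}) holds is an interval that contains $2$ and is invariant under $p\mapsto p'$. Notice that $(2s-1)'=\frac{2s-1}{2s-2}$.

\smallskip
\emph{Necessity.} It suffices to exclude the exponents $1<p<\min\{2,2s-1\}$. Assume (\ref{eq:MP}) and take $u\in\Cc(\Omega)$. By H\"older's inequality,
$$
\int_\Omega u\sg{p-1}\,e^{-t\DsO}u\,dx\le\|u\|_p^p,
$$
with equality at $t=0$. The function $u$ belongs to the domain of $\DsO$, and $u\sg{p-1}\in L^2(\Omega)$. Differentiating at $t=0$ we get $Q_{s,p}(u)\ge0$. By translation and scaling, $Q_{s,p}\ge0$ on $\Cc(\R^n)$. This contradicts Lemmata \ref{L:dim} and \ref{L:fail}.

\smallskip
\emph{Sufficiency.} We can assume that $s<\frac32$ and $2\le p\le\frac{2s-1}{2s-2}$. Let $\kappa\ge0$ be the constant in the lower bound in (\ref{eq:newSV}), with $\nu=1$. Fix $\tau>0$ and $f\in\Cc(\Omega)$.

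First, let $V\ge0$ be a smooth function on $\R^n$ that is bounded together with all its derivatives, and let $u\in H^s(\R^n)$ solve
$$
\Ds u+Vu+\tau u=f\qquad\text{in }\R^n .
$$
By bootstrap, $u\in H^N(\R^n)$ for every $N$. Choose $u_j\in\Cc(\R^n)$ converging to $u$ in $H^N$, with $N>2s+n$. Since $p\ge2$, the sequences $\Ds u_j$, $u_j\sg{p-1}$ and $u_j\sg{p/2}$ converge in $L^2$. Hence Theorem \ref{T:ineq} gives $Q_{s,p}(u)\ge\kappa\,\E_s(u\sg{p/2})$. Testing the equation with $u\sg{p-1}$ we obtain
\begin{equation}\label{eq:test}
\tau\|u\|_p^p+\kappa\,\E_s(u\sg{p/2})\le\int_{\R^n}|f|\,|u|^{p-1}dx .
\end{equation}
In particular,
\begin{equation}\label{eq:res}
\tau\|u\|_p\le\|f\|_p .
\end{equation}

Next, let $K\subset\Omega$ be compact, and let $H_K$ be the space of functions in $H^s(\R^n)$ that vanish outside $K$. Choose $V$ as above with $V^{-1}(0)=K$, and replace $V$ by $jV$. The corresponding solutions are bounded in $H^s(\R^n)$, and $j\int Vu^2$ stays bounded. Thus, as $j\to\infty$, they converge weakly to the solution $u_K\in H_K$ of
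$$
\E_s(u_K,\psi)+\tau\int u_K\psi\,dx=\int f\psi\,dx\qquad\text{for all }\psi\in H_K .
$$
Here $\E_s(\cdot,\cdot)$ is the bilinear form of $\E_s$. A subsequence converges almost everywhere, so $u_K$ satisfies (\ref{eq:res}) by Fatou's lemma.

Finally, let $K$ run through an exhaustion of $\Omega$. The spaces $H_K$ increase, and their union is a dense subspace of $\widetilde H^s(\Omega)$. Hence $u_K$ converges in $H^s(\R^n)$ to $(\DsO+\tau)^{-1}f$, which therefore satisfies (\ref{eq:res}). By density, $\tau(\DsO+\tau)^{-1}$ is a contraction in $L^p(\Omega)$ for every $\tau>0$. Since
$$
e^{-t\DsO}f=\lim_{j\to\infty}\Big(1+\frac tj\DsO\Big)^{-j}f\qquad\text{in }L^2(\Omega),
$$
one more application of Fatou's lemma gives (\ref{eq:MP}).
\QED

The same argument yields estimates for the Dirichlet problem that do not depend on the domain. The energy method corresponds to the case $p=2$ below.

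\begin{Corollary}[Dirichlet problem]\label{C:Dir}
Let $1<s<\frac32$, $n\ge3$ and $2\le p<\frac{2s-1}{2s-2}$. Put $q=\frac{np}{n-2s}$ and $\frac1r=\frac1q+\frac{2s}n$. Let $\Omega\subset\R^n$ be a bounded open set, $f\in L^r(\Omega)$, and let $u\in\widetilde H^s(\Omega)$ be the weak solution of $\Ds u=f$ in $\Omega$. Then $u\sg{p/2}\in H^s(\R^n)$ and
\begin{equation}\label{eq:Dir}
\|u\|_q^p+\E_s(u\sg{p/2})\le c(n,s,p)\,\|f\|_r^p .
\end{equation}
\end{Corollary}

\proof
Now $\kappa>0$ in (\ref{eq:test}). The Sobolev inequality gives $\|u\|_q^p\le c\,\E_s(u\sg{p/2})$, and the right-hand side of (\ref{eq:test}) is at most $\|f\|_r\|u\|_q^{p-1}$. Hence (\ref{eq:Dir}) holds for the solutions considered in (\ref{eq:test}), with a constant independent of $V$ and $\tau$.

The left-hand side of (\ref{eq:Dir}) is lower semicontinuous with respect to almost everywhere convergence. So the estimate survives the two limits in the proof of Theorem \ref{T:mp}. Since $\Omega$ is bounded, we can then let $\tau\to0$. Finally, $r\ge\frac{2n}{n+2s}$, so that $L^r(\Omega)\subset\widetilde H^s(\Omega)'$, and the general case follows by approximating $f$.
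\QED

We close this section with a comparison with the local cases, and with two immediate extensions.

\begin{Remark}
As $s\searrow1$, the constants in the lower bounds (\ref{eq:newSV}) and (\ref{eq:grad}) tend to $\frac4{pp'}$ and $p-1$, the values for which these bounds are identities for $-\Delta$. As $s\nearrow2$, case $(ii)$ gives, for nonnegative $u\in\Cc(\R^n)$ and $\frac32<p<3$,
$$
\int_{\R^n}u^{p-1}\Delta^2u\,dx\ge\frac{(p-1)(2p-3)(3-p)}{9}\int_{\{u>0\}}u^{p-4}|\nabla u|^4dx .
$$
\end{Remark}

\begin{Remark}
By (\ref{eq:slice}), only restrictions to lines are involved. Hence the sign condition $Q_{s,p}\ge0$ on $\mathcal K$, for $p\in\overline{\mathcal I_\nu}$, remains true for every operator with symbol $\int_{\mathbb S^{n-1}}|\theta\cdot\xi|^{2s}\,a(d\theta)$, where $a$ is a finite nonnegative measure. It is also preserved if one adds a nonnegative potential or a smooth divergence-free drift.
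\end{Remark}

\appendix
\section{Appendix}

The \emph{Spectral Dirichlet Laplacian} is the power $A^s$ of the usual Dirichlet Laplacian $A$ in $\Omega$. For $s\le1$ its semigroup is contractive in every $L^p$, as is that of $\DsO$. For $s>1$ the two operators differ, because Theorem \ref{T:mp} has no spectral counterpart in general domains.

\begin{Proposition}
Let $\Omega=\{x\in\R^2\ |\ |x|>1\}$ and $s>1$. Then the semigroup $e^{-tA^s}$ is contractive in $L^p(\Omega)$ only for $p=2$.
\end{Proposition}

\proof
By duality and interpolation it suffices to exclude $2<p<\infty$. If the semigroup is contractive in $L^p$, then, as in the proof of Theorem \ref{T:mp},
$$
\int_\Omega u\sg{p-1}A^su\,dx\ge0\qquad\text{for every bounded $u$ in the domain of $A^s$.}
$$
Fix an integer $k>s$ and $\chi\in\Cc(\R^2)$ with $\chi=1$ near the origin, and put $\ell_R(x)=\chi(x/R)\log|x|$. For large $R$ the function $\ell_R$ is harmonic near $\partial\Omega$ and vanishes on $\partial\Omega$. So it belongs to the domain of $A^k$, and $\|A^j\ell_R\|_2\le cR^{1-2j}\log R$ for $j=0$ and $j=k$. By the spectral theorem and H\"older's inequality, the same bound holds for $j=s$.

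Take $\psi\in\Cc(\Omega)$ and put $\f=A^{k-s}\psi$. Then $\f$ belongs to the domain of every power of $A$. In particular it is bounded, and $A^s\f=(-\Delta)^k\psi$. Since $\|(\ell_R+\f)\sg{p-1}\|_2\le cR(\log R)^{p-1}$, we have
$$
\Big|\int_\Omega(\ell_R+\f)\sg{p-1}A^s\ell_R\,dx\Big|\le cR^{2-2s}(\log R)^p\to0\qquad\text{as }R\to\infty .
$$
Choosing $u=\ell_R+\f$ and passing to the limit, we get
$$
\int_\Omega(\log|x|+\f)\sg{p-1}(-\Delta)^k\psi\,dx\ge0 .
$$
As in Lemma \ref{L:fail}, it follows that $\Delta^k(\log|x|)^{p-1}=0$ in $\Omega$. But radial polyharmonic functions in $\Omega$ are linear combinations of $|x|^{2j}$ and $|x|^{2j}\log|x|$, $0\le j<k$. None of these combinations grows like $(\log|x|)^{p-1}$, a contradiction.
\QED

\end{document}
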